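\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fock}{\mathrm{Fock}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hgt}{\operatorname{Ht}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Borisov's vertex algebra and quantum cohomology]{Borisov's Vertex Algebra of a Fano Complete Intersection and Quantum Cohomology}
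\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Malikov--Schechtman conjecture that the deformed chiral de Rham cohomology of a smooth Fano hypersurface is, in conformal weight zero, its quantum cohomology, and we extend it to all smooth Fano complete intersections in $\PP^n$. We also show that for a toric Fano manifold the higher conformal weights disappear if and only if the quantum cohomology is semisimple.
\end{abstract}

\maketitle

\section{Introduction}

The chiral de Rham complex $\Omega^{ch}_Z$ of a smooth projective variety $Z$, \cite{MSV}, gives rise to a vertex algebra $H^\bullet(Z,\Omega^{ch}_Z)$, whose component of conformal weight zero is the ordinary cohomology ring. For toric varieties and their hypersurfaces, Borisov \cite{B} obtained this vertex algebra as the cohomology of a degenerate lattice vertex algebra. Malikov and Schechtman \cite{MS} found that for toric varieties undoing the degeneration leads to quantum cohomology. They conjectured, \cite[Conjecture 3.3]{MS}, that for every smooth Fano hypersurface $Z\subset\PP^n$ the weight zero part of the deformed cohomology is the quantum cohomology algebra $QH^\bullet(Z)$. They checked this for hyperplanes and the quadric surface. In general they left open even whether this algebra is a deformation of $H^\bullet(Z)$, and we know of no later progress.

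We prove the conjecture, together with its extension to complete intersections. Let $Z\subset\PP^n$ be a smooth Fano complete intersection and $(V,\partial)$ the deformed Borisov complex, which is defined over $\CC[t]$. Then there is an isomorphism of graded $\CC[t]$-algebras
\[
H(V,\partial)_0\cong QH^\bullet(Z),
\]
see Theorem~\ref{main}. The statement includes the primitive classes and the case of index one, and the equations of $Z$ need not be generic. The right hand side is known by \cite{G1,Be2,CJ,H}. Our task is to compute the left hand side, whose definition does not mention curves.

The weights of $V$ are unbounded below, so that even $V_0$ involves oscillators of every level. We connect $V_0$, through a shifted module, to a small complex of the kind used in the Calabi--Yau case in \cite{B,BM}. This determines everything except the primitive component of a product of two primitive classes. To show that this component vanishes we use a second triangulation of Borisov's cone. The two triangulations are the two phases of Witten's linear sigma model \cite{W}. They were compared by means of vertex algebras, for Calabi--Yau hypersurfaces, in \cite{GM}, and a physical account of the quantum products of primitive classes in terms of the second phase is given in \cite{GMS}.

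The last section concerns higher conformal weights. For $\PP^n$ they are all removed by the deformation, \cite[Theorem 2.5A]{MS}, and Frenkel and Losev \cite{FL} interpret the result as the chiral algebra of the sigma model with instantons included. We prove that for a toric Fano manifold this happens precisely when the quantum cohomology is semisimple, Theorem~\ref{toric}. In particular, it fails for a fourfold found by Ostrover and Tyomkin \cite{OT}. It also fails for every Fano hypersurface of degree at least 3, so the restriction to weight zero in the conjecture is necessary. We do not determine the higher weight components for complete intersections.

\section{The algebra of conformal weight zero}

\subsection{Lattice vertex algebras}
\label{lattice}
Let $M$ and $N$ be dual lattices. Consider even operators $m[j]$, $a[j]$ and odd operators $\Phi^m[j]$, $\Psi^a[j]$, linear in $m\in M_\CC$ and $a\in N_\CC$, whose only nonzero brackets are
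\[
[m[i],a[j]]=i\pa ma\delta_{i,-j},\qquad [\Phi^m[i],\Psi^a[j]]=\pa ma\delta_{i,-j}.
\]
Their Fock space $S$ is freely generated by $m[-j]$, $a[-j]$, $\Psi^a[-j]$ with $j>0$ and $\Phi^m[-j]$ with $j\geq0$. It is graded by the {\em level} $\ell$, the sum of the $j$'s, and by the {\em fermion number} $F$, the number of $\Phi$'s minus the number of $\Psi$'s. Its level zero part is $\Lambda^\bullet M_\CC$.

The lattice vertex superalgebra is $\Fock=S\otimes\CC[M\oplus N]$, where we take the twisted product $e^{m+a}e^{m'+a'}=(-1)^{\pa{m'}a}e^{m+m'+a+a'}$. It is generated by the fields $\Phi^m(z)=\sum\Phi^m[j]z^{-j}$, $\Psi^a(z)=\sum\Psi^a[j]z^{-j-1}$ and
\[
e^\alpha(z)=e^\alpha z^{\alpha[0]}\exp\Big(-\sum_{j<0}\frac{\alpha[j]}jz^{-j}\Big)\exp\Big(-\sum_{j>0}\frac{\alpha[j]}jz^{-j}\Big),\qquad\alpha\in M\oplus N.
\]
On $S\otimes e^{m+a}$, the operator $(m'+a')[0]$ is the scalar $\pa{m'}a+\pa m{a'}$, and the standard Virasoro element gives
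\[
L_0=\pa ma+\ell .
\]
We abbreviate $\Phi^m[0]e^\alpha$ and $\Psi^a[-1]e^\alpha$ to $\Phi^me^\alpha$ and $\Psi^ae^\alpha$. For $\Gamma\subset N_\RR$ put
\[
\Fock_\Gamma(m)=\bigoplus_{a\in\Gamma\cap N}S\otimes e^{m+a},\qquad \Fock_\Gamma=\bigoplus_{m\in M}\Fock_\Gamma(m).
\]

For $\rho\in N$ let $D_\rho=(\Psi^\rho e^\rho)_{(0)}$. These are anticommuting odd derivations of square zero. The operator $D_\rho$ preserves $m$ and $L_0$, lowers $F$ by one and adds $\rho$ to $a$; its effect on the factor $S$ does not depend on $a$. Since $D_\rho(\Phi^{m}e^{-\rho})=\pa m\rho\vac$, we have
\begin{equation}
\label{homotopy}
[D_\rho,(\Phi^{m}e^{-\rho})_{(-1)}]=\pa m\rho .
\end{equation}

Let $\sigma$ be the cone spanned by linearly independent $\rho_1,\dots,\rho_k\in N$, and give $\Fock_\sigma$ the differential $D_\sigma=\sum D_{\rho_i}$. Complete the $\rho_i$ to a basis of $N_\QQ$. This basis and its dual factor $S$ as $\bigotimes S_i$, with $D_{\rho_i}$ acting on $S_i$ only. Write $a=\sum a_i\rho_i$ and $m_i=\pa m{\rho_i}$. The fractional parts $\lambda_i\in[0,1)$ of the $a_i$ split $\Fock_\sigma(m)$ into a direct sum. Each summand is the tensor product of the spaces $S_i$, $i>k$, and of complexes
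\begin{equation}
\label{rank-one}
S_i\longrightarrow S_i\longrightarrow S_i\longrightarrow\cdots,\qquad i\leq k,
\end{equation}
whose terms are labelled by $a_i=\lambda_i,\lambda_i+1,\dots$ and have weight $m_ia_i+\ell_i$. By (\ref{homotopy}), the complex (\ref{rank-one}) becomes exact when continued indefinitely to the left. Therefore {\em its cohomology is a subspace of the term $a_i=\lambda_i$ and also a quotient of the term $a_i=\lambda_i-1$}. If $m_i\geq0$, the first description shows that the cohomology has nonnegative weights. If $m_i<0$, the second shows that it has positive weights. This proves the following.

\begin{lem}
\label{local}
If $\pa m{\rho_i}<0$ for some $i\leq k$, then the $L_0=0$ part of $(\Fock_\sigma(m),D_\sigma)$ is acyclic.
\end{lem}

For a smooth cone the whole cohomology is known.

\begin{thm}[Borisov, {\cite[Section 6]{B}}]
\label{borisov}
Suppose $\rho_1,\dots,\rho_k$ is part of a basis of $N$, with dual basis $\{\rho_i^*\}$, and let $U_\sigma$ be the affine toric variety of $\sigma$. The cohomology of $(\Fock_\sigma,D_\sigma)$ is concentrated at $a=0$, where it is the vertex subalgebra $\Omega^{ch}(U_\sigma)$. This is the $\beta\gamma$-$bc$ system generated by $w_i=e^{\rho^*_i}$, $dw_i=\Phi^{\rho_i^*}e^{\rho^*_i}$, the inverses $w_i^{-1}$ for $i>k$, and the fields $\pi_i$, $\psi_i$ conjugate to $w_i$, $dw_i$. The latter have $m=-\rho_i^*$, $L_0=1$, and $F=0,-1$ respectively. The $L_0=0$ part is the algebra of forms $\Omega^\bullet(U_\sigma)$.
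\end{thm}

Our complexes are unbounded, and we handle convergence by means of one elementary statement.

\begin{lem}
\label{pert}
Let $(E,\partial)$ be a differential vector space, graded as a vector space by $\frac1k\ZZ$ for some $k$.

(i) Suppose the grading is bounded below and $\partial=\partial_1+\partial'$, where $\partial_1$ has degree $1$ and $\partial'$ does not raise the degree. If $\partial_1$ is acyclic, then so is $\partial$.

(ii) Suppose $\partial$ is the sum of an operator $\partial_e$ of degree $e$ and of terms of larger degree, and that $\partial_e$ is acyclic in degrees $<s-e$. Then a coboundary that lies in degrees $\geq s$ is the coboundary of a vector that lies in degrees $\geq s-e$.
\end{lem}

{\em Proof.} (i) The top component of a cocycle is $\partial_1$-closed, hence equals $\partial_1\eta$. Subtracting $\partial\eta$ lowers the top degree, and this can happen only finitely many times.

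(ii) Let the coboundary be $\partial\eta$. If the lowest component of $\eta$ has degree $<s-e$, it is $\partial_e$-closed, hence equals $\partial_e\eta'$. Replace $\eta$ with $\eta-\partial\eta'$ and repeat. Finitely many steps suffice. $\Box$

\subsection{Fans and \v Cech resolutions}
Let $\Sigma$ be a simplicial fan in $N_\RR$ with a lattice generator chosen on each ray. Denote by $\Fock^\Sigma$ the space $\Fock_{|\Sigma|}$ with the following operator $D_\Sigma$: on $S\otimes e^{m+a}$ it is the sum of the $D_\rho$ over the generators $\rho$ that lie in a common cone of $\Sigma$ with $a$.

Let $\sigma_i$, $i\in I$, be the maximal cones and $\sigma_J=\bigcap_{i\in J}\sigma_i$. The coordinate projections define a sequence
\begin{equation}
\label{cech}
0\longrightarrow\Fock^\Sigma\longrightarrow\bigoplus_{|J|=1}\Fock_{\sigma_J}\longrightarrow\bigoplus_{|J|=2}\Fock_{\sigma_J}\longrightarrow\cdots,
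\end{equation}
cf. \cite{B}. A sum of two vectors of a cone lies on a face only if both do, so the projections commute with the differentials. For fixed $m$ and $a$, (\ref{cech}) is $S$ tensored with the augmented cochain complex of the simplex on $\{i:a\in\sigma_i\}$. Hence (\ref{cech}) is a finite exact sequence of complexes.

\subsection{The deformed complex of a complete intersection}
Let $Z\subset\PP^n$ be a smooth complete intersection given by forms $s_1,\dots,s_r$ in $x_0,\dots,x_n$, of degrees $d_j\geq2$, where $r\geq1$. Put
\[
d=d_1+\dots+d_r,\qquad c=n+1-d,
\]
and assume $c\geq1$. Then $\dim Z=n-r\geq1$.

Let $N$ be the lattice generated by the set $\cR=\{\xi_0,\dots,\xi_n,u_1,\dots,u_r\}$ with the single relation
\begin{equation}
\label{circuit}
\xi_0+\dots+\xi_n=d_1u_1+\dots+d_ru_r .
\end{equation}
Let $C$ be the cone spanned by $\cR$ and $C^\vee$ the dual cone. By (\ref{circuit}), the vector $u=u_1+\dots+u_r$ is in the interior of $C$. The cone $C$ is the support of two simplicial fans, $\Sigma_+$ and $\Sigma_-$. The maximal cones of $\Sigma_\pm$ are spanned by $\cR\setminus\{\rho\}$, $\rho\in I_\pm$, where
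\[
I_+=\{\xi_0,\dots,\xi_n\},\qquad I_-=\{u_1,\dots,u_r\}.
\]
Thus $\sigma_J$ is spanned by $\cR\setminus J$. The fan $\Sigma_+$ is smooth and defines the total space $Y$ of $\bigoplus\cO(-d_j)$ over $\PP^n$, with fiber coordinates $p_j$. Expand the function $W=\sum p_js_j$ on $Y$ as $\sum g_\mu e^\mu$. Each exponent satisfies $\mu\in C^\vee$ and $\pa\mu u=1$.

Every $a\in N$ can be written uniquely as
\begin{equation}
\label{normal}
a=\sum\alpha_i\xi_i+\sum\beta_ju_j,\qquad\alpha_i,\beta_j\in\ZZ,\quad\min_i\alpha_i=0,
\end{equation}
and $a\in C$ if and only if all $\beta_j\geq0$. Define the {\em height} $\hgt(a)=\sum\alpha_i+\sum\beta_j$. Then
\[
\hgt(a)+\hgt(a')-\hgt(a+a')=c\,\theta(a,a'),\qquad\theta(a,a')=\min_i(\alpha_i+\alpha_i')\geq0 .
\]
Multiply every product of $S\otimes e^{m+a}$ and $S\otimes e^{m'+a'}$ by $t^{\theta(a,a')}$. This amounts to rescaling $e^{m+a}$ by $t^{\hgt(a)/c}$, so it makes $\Fock[t]$ a vertex algebra over $\CC[t]$. Consider the subalgebra and the derivations
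\[
V=\Fock_C[t],\qquad D=\sum_{\rho\in\cR}(\Psi^\rho e^\rho)_{(0)},\qquad K=\sum_\mu g_\mu(\Phi^\mu e^\mu)_{(0)},\qquad\partial=D+K .
\]
Since $\pa\mu\rho\geq0$, the fields involved have regular operator products, and $\partial^2=0$. Define the {\em conformal weight} and the {\em degree} by
\[
\Delta=L_0+\pa mu=\pa m{a+u}+\ell,\qquad\deg=2\hgt(a)+F,\quad\deg t=2c .
\]
The differential $\partial$ preserves $\Delta$ and has degree $1$. The weight $\Delta$ is that of Borisov's A-model; $L_0$ itself is not preserved by $K$. A subscript will indicate the value of $\Delta$. Put
\[
\HH=H(V,\partial),\qquad\HH(\tau)=H(V/(t-\tau)V,\partial),\quad\tau\in\CC .
\]

We first identify $\HH(0)_0$. For hypersurfaces this is contained in \cite{B,MS}; we give the argument because we need the multiplication and arbitrary $r$. At $t=0$ the complex $(V,D)$ is $\Fock^{\Sigma_+}$, and the projections in (\ref{cech}) are vertex algebra morphisms that commute with $K$. By Theorem~\ref{borisov} and Lemma~\ref{pert}(i), applied to the cokernel graded by height, the embeddings
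\[
(\Omega^{ch}(U_{\sigma_J}),K)\hookrightarrow(\Fock_{\sigma_J},D_{\sigma_J}+K)
\]
are quasi-isomorphisms.

We have $U_{\sigma_J}\cong U_J\times\CC^r$, where $U_J\subset\PP^n$ is an intersection of standard charts. The generators of $\Omega^{ch}(U_J)$ have $\Delta=L_0$. The fields $p_j$, $dp_j$ have $\Delta=1$, and their conjugates $\pi_j$, $\psi_j$ have $\Delta=0$. So $\Delta\geq0$ on $\Omega^{ch}(U_{\sigma_J})$. Since $K=(dW)_{(0)}$, the weight zero part is the supercommutative algebra
\[
\Omega^\bullet(U_J)[\psi_1,\dots,\psi_r,\pi_1,\dots,\pi_r],\qquad K\psi_j=\pm s_j,\quad K\pi_j=\pm ds_j .
\]
Map it to $\Omega^\bullet(Z\cap U_J)$, taken with zero differential, by discarding the components with $\pa mu<0$ and restricting to $Z$. This map is multiplicative and compatible with restriction to smaller charts. It is a quasi-isomorphism because the $s_j$ form a regular sequence and the $ds_j$ are independent along $Z$.

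Equip the \v Cech complexes of these three systems of algebras with the cup-product, as in \cite[Sections 2.2 and 3.3]{AM}. The quasi-isomorphisms above and the augmentation in (\ref{cech}) respect it. Thus $\HH(0)_0\cong\bigoplus H^j(Z,\Omega^i_Z)$ as an algebra, with $\deg=i+j$.

The same resolution shows that $\Fock^{\Sigma_+}$ is acyclic for $\Delta<0$. The only part of $\partial$ that raises the height is $D_{\Sigma_+}$, so Lemma~\ref{pert}(i) extends this acyclicity to $V$ and its specializations. We summarize.

\begin{lem}
\label{classical}
The graded algebra $\HH(0)_0$ is isomorphic to $H^\bullet(Z,\CC)$. The vertex algebras $\HH$ and $\HH(\tau)$ have no negative weights. In particular, $\HH_0$ and $\HH(\tau)_0$ are associative and supercommutative under the product $_{(-1)}$.
\end{lem}

\subsection{A shifted module and a small complex}
Consider the differential $V$-module
\[
V'=\Fock_{C-u}[t]\supset V .
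\]
We label its components by $b=a+u\in C$, which identifies $V'$ with $\Fock_C[t]$ as a vector space. In this labelling $V$ is the part with $b\in u+C$, the weight $\Delta$ becomes $L_0=\pa mb+\ell$, and $\deg=2\hgt(b)+F-2r$. The operator $D$ keeps its form, and $K$ becomes $\sum g_\mu(\Phi^\mu e^\mu)_{(-1)}$ because $\pa\mu u=1$. Relation (\ref{circuit}) shows that for $b\in C$ and $\rho\in\cR$,
\begin{equation}
\label{deep}
\theta(\rho,b)>0\quad\Longrightarrow\quad b+\rho\in u+C .
\end{equation}

Let $\cC\subset V'_0$ be the subcomplex formed by the components with $m\in C^\vee$. It is spanned over $\CC[t]$ by the vectors $\phi\,e^{m+b}$ with $\phi\in\Lambda^\bullet M_\CC$, $m\in C^\vee$, $b\in C$ and $\pa mb=0$. Its differential is
\begin{equation}
\label{small}
\partial(\phi\,e^{m+b})=\sum_{\pa m\rho=0}t^{\theta(\rho,b)}\,\iota_\rho\phi\;e^{m+b+\rho}+\sum_{\pa\mu b=0}g_\mu\,\mu\wedge\phi\;e^{m+\mu+b}.
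\end{equation}

\begin{lem}
\label{reduction}
(i) If $m\notin C^\vee$, then the $L_0=0$ parts of both $\Fock^{\Sigma_+}(m)$ and $\Fock^{\Sigma_-}(m)$ are acyclic.

(ii) The embeddings $V_0\hookrightarrow V'_0\hookleftarrow\cC$ are quasi-isomorphisms, and remain so for every value of $t$.
\end{lem}

{\em Proof.} (i) Let $I=I_\pm$ and $J_m=\{\rho\in\cR:\pa m\rho<0\}$, a nonempty set. Take the $L_0=0$ part of (\ref{cech}) for the given $m$. By Lemma~\ref{local}, the terms with $J\not\supset J_m$ are acyclic. If $J_m\not\subset I$ there are no other terms.

If $J_m\subset I$, then $m$ is nonnegative on $\cR\setminus I$ and negative somewhere on $I$. By (\ref{circuit}) there is $\rho_+\in I$ with $\pa m{\rho_+}>0$. The terms with $J\supset J_m$ form a subcomplex of the \v Cech complex. For such $J$ the function $m$ is nonnegative on $\sigma_J$, so the term is spanned by the $\phi\,e^{m+b}$ with $b\in\sigma_J\cap m^\perp$. This space does not change when $\rho_+$ is added to $J$. Hence the \v Cech differential is exact on the subcomplex.

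(ii) The part of $\partial$ on $V'_0/\cC$ that raises $\hgt(b)$ is $D_{\Sigma_+}$. So $V'_0/\cC$ is acyclic by (i) and Lemma~\ref{pert}(i).

A lattice point $b\in C$ is outside $u+C$ exactly when some $\beta_j$ in (\ref{normal}) is zero. Such points fill the support of the subfan $\Sigma^\circ\subset\Sigma_+$ of cones that do not contain all the $u_j$. By (\ref{deep}),
\[
V'/V=(\Fock^{\Sigma^\circ},D_{\Sigma^\circ}+K)\otimes\CC[t].
\]
Resolve this complex by (\ref{cech}). For $\sigma\in\Sigma^\circ$, Theorem~\ref{borisov} and Lemma~\ref{pert}(i) show that the $L_0=0$ part of $(\Fock_\sigma,D_\sigma+K)$ is quasi-isomorphic to $(\Omega^\bullet(U_\sigma),dW\wedge)$. Since $Z$ is smooth, the critical points of $W$ lie in the zero section of $Y$, which does not meet $U_\sigma$. So this Koszul complex is exact, and $V'_0/V_0$ is acyclic.

Both arguments apply equally after specializing $t$. $\Box$

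\subsection{Quantum cohomology}
We denote by $QH^\bullet(Z)$ the small quantum cohomology over $\CC[q]$, a curve of degree $k$ in $\PP^n$ being counted with $q^k$. The vector $e^{\xi_0}\in V_0$ is a cocycle of degree $2$. Let $h\in\HH_0$ be its class, and put
\[
\kappa=\prod_j(-d_j)^{d_j},\qquad\omega=h^{n-r}-\kappa t\,h^{d-r-1}.
\]

\begin{thm}
\label{main}
(i) There is a subspace $P\subset\HH_0$ of degree $n-r$, of the same dimension as the primitive cohomology $H^{n-r}_{prim}(Z)$, such that $1,h,\dots,h^{n-r}$ and a basis of $P$ form a basis of $\HH_0$ over $\CC[t]$. For all $\tau$ one has $\HH(\tau)_0=\HH_0/(t-\tau)\HH_0$.

(ii) There is a nondegenerate bilinear form $(\,,)$ on $P$ such that
\begin{equation}
\label{relations}
h\,\omega=0,\qquad h\,\gamma=0,\qquad\gamma\,\gamma'=(\gamma,\gamma')\,\omega\qquad(\gamma,\gamma'\in P).
\end{equation}

(iii) There is an isomorphism of graded algebras $\HH_0\cong QH^\bullet(Z)$ that sends $t$ to $(-1)^dq$ and $P$ to $H^{n-r}_{prim}(Z)$.
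\end{thm}

\begin{cor}
\label{conj}
Conjecture 3.3 of \cite{MS} is true: for every smooth Fano hypersurface in $\PP^n$, the weight zero cohomology of the deformed Borisov complex is isomorphic to the quantum cohomology algebra.
\end{cor}

{\em Proof of Corollary~\ref{conj}.} Hyperplanes are treated in \cite{MS}, so let $r=1$ and $d\geq2$. For a nonzero value of the deformation parameter, the complex of \cite{MS} is isomorphic to $\Fock_C$ with differential $\sum q_\rho D_\rho+K$, for some nonzero constants $q_\rho$.

Given $\lambda\in\CC^*$ and a character $\chi$ of $N$, multiply $\Psi$ by $\lambda$, $\Phi$ by $\lambda^{-1}$, and $e^{m+a}$ by $\chi(a)\lambda^{\pa mu}$. This automorphism preserves $\Delta$ and $K$, and multiplies $D_\rho$ by $\lambda\chi(\rho)$. Since $c\neq0$, we can solve $\lambda\chi(\rho)=q_\rho$ for all $\rho\in\cR$ at once. So the algebra in question is $\HH(1)_0$, and Theorem~\ref{main} applies. $\Box$

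\bigskip

{\em Proof of Theorem~\ref{main}.} By Lemma~\ref{reduction}, $\HH_0=H(\cC)$. Multiplication by $h$ is induced by the operator $e^{\xi_0}_{(-1)}$, which preserves $\cC$. It sends $\phi\,e^{m+b}$ to $t^{\theta(\xi_0,b)}\phi\,e^{m+b+\xi_0}$ if $\pa m{\xi_0}=0$, and to zero otherwise.

{\em Proof of assertion (i).} Consider the two subcomplexes
\[
\cC_+=\{m\neq0\},\qquad\cC_{in}=\cC\cap V=\{b\in u+C\}.
\]
Since $u$ is interior to $C$, we have $m=0$ on $\cC_{in}$. So $\cC_+$ embeds in $\overline\cC=\cC/\cC_{in}$. By (\ref{deep}), neither $\partial$ nor $h$ involves $t$ on $\overline\cC$ or on $\cC_+$. These two complexes are therefore obtained from complexes of vector spaces by tensoring with $\CC[t]$. A cochain or class that comes from the latter will be called {\em constant}.

By (\ref{small}), $\cC/\cC_+$ is the Koszul complex of the ring
\[
R=\CC[t,y_0,\dots,y_n,v_1,\dots,v_r]/(y_0\cdots y_n-t\,v_1^{d_1}\cdots v_r^{d_r})
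\]
with respect to the linear forms $\sum\pa m{\xi_i}y_i+\sum\pa m{u_j}v_j$, $m\in M$. These forms cut out the line $y_i=h$, $v_j=-d_jh$. The equation of $R$ does not vanish identically on this line, for any value of $t$. Hence the cohomology of $\cC/\cC_+$ is
\[
A=\CC[t,h]/(h^{n+1}-\kappa t\,h^d)=\CC[t,h]/(h^{r+1}\omega),
\]
and likewise after specialization. Multiplication by $v_1\cdots v_r$ identifies the same Koszul complex with $\cC_{in}$, and sends $1$ to the vacuum. We obtain $\CC[t,h]$-linear maps
\[
H(\cC_{in})=A\stackrel{\mathrm{in}}\longrightarrow\HH_0\stackrel{\mathrm{pr}}\longrightarrow A\stackrel\delta\longrightarrow H(\cC_+),
\]
where $\mathrm{in}(1)=1$, the map $\delta$ is the connecting homomorphism, and $\mathrm{pr}\circ\mathrm{in}$ is a nonzero multiple of $h^r$.

It follows that $\delta$ kills $h^rA$. The quotient $A/h^rA$ is free over $\CC[t]$ on $1,h,\dots,h^{r-1}$. The class $\delta(1)$ is represented by $\sum g_\mu\,\mu\,e^\mu$, so the classes $\delta(h^i)=h^i\delta(1)$ are constant. For $i<r$ they are nonzero. Otherwise $h^i$ would lift, at $t=0$, to a nonzero class of degree $2i-2r<0$ in $\HH(0)_0$, against Lemma~\ref{classical}. Having distinct degrees, these $r$ classes are linearly independent.

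Thus $\ker\delta=h^rA$, and the image of $\delta$ is spanned by constant classes. Let $P$ be the image in $\HH_0$ of the constant classes of $H(\cC_+)$. Then $P$ is graded, $hP\subset P$, and there is an exact sequence
\begin{equation}
\label{extension}
0\longrightarrow P\otimes\CC[t]\longrightarrow\HH_0\longrightarrow h^rA\cong\CC[t,h]/(h\omega)\longrightarrow0 .
\end{equation}
This gives the required basis. Since $V_0$ and its cohomology are free over $\CC[t]$, cohomology commutes with specialization. At $t=0$ the algebra is $H^\bullet(Z)$, and the powers of $h$ account for one dimension in each even degree from $0$ to $2(n-r)$. By the Lefschetz hyperplane theorem, $P$ lies in degree $n-r$ and has the stated dimension.

{\em Proof of assertion (ii).}

{\bf A.} Since $hP\subset P$ and $P$ lies in a single degree, $hP=0$.

Let $\epsilon:\HH_0\to H(\overline\cC)$ be the natural map. Its kernel is $\mathrm{in}(A)$, and it sends $P$ to constant classes. At $t=0$ the kernel is spanned by $1,h,\dots,h^{n-r}$, so it meets $P$ trivially. Therefore {\em $\epsilon$ is injective on $P$}, and hence on $P\otimes\CC[t]$. By (\ref{extension}), $h\omega$ lies in both $\mathrm{in}(A)$ and $P\otimes\CC[t]$. So $h\omega=0$.

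It follows that the annihilator of $h$ is $\CC[t]\omega\oplus(P\otimes\CC[t])$. Comparing degrees, we get for $\gamma,\gamma'\in P$
\begin{equation}
\label{almost}
\gamma\gamma'=(\gamma,\gamma')\,\omega+t^k\gamma'',\qquad(\gamma,\gamma')\in\CC,\quad\gamma''\in P,\quad2ck=n-r,
\end{equation}
where the last term is absent if there is no such integer $k$. Modulo $t$, the form $(\,,)$ is a nonzero multiple of the Poincar\'e pairing. The middle cohomology is either $P$ or the orthogonal sum of $P$ and $\CC h^{(n-r)/2}$, so the form is nondegenerate.

It remains to prove that $\gamma''=0$. For a quadric $c=n-r$, and $k$ does not exist. We may therefore assume $d-r\geq2$, and we set $t=1$.

{\bf B.} For $b\in C$ let $\Hgt(b)$ be the largest sum of coefficients among the expressions of $b$ as a nonnegative real combination of $\cR$. In the notation of (\ref{normal}),
\[
\Hgt(b)=\hgt(b)+c\,\min_j(\beta_j/d_j).
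\]
The function $\Hgt$ is superadditive and equals $\hgt$ at the lattice points outside $u+C$. Since all $d_j\geq2$,
\begin{equation}
\label{shift}
\Hgt(a+u)\leq\Hgt(a)+r+c/2\qquad(a\in C).
\end{equation}
An expression attains the maximum exactly when the coefficient of some $u_j$ vanishes. Consequently $\Hgt(b+\rho)\geq\Hgt(b)+1$ for $\rho\in\cR$, with equality exactly when $\rho$ is a generator of a cone of $\Sigma_-$ that contains $b$.

Grade $V'$ by the {\em order} $2\Hgt(b)+F$. By the last remark, $\partial$ is the sum of $D_{\Sigma_-}+K$, which raises the order by $1$, and of terms that raise it by more. On $V'/V$ and on $\overline\cC$ the order equals $\deg+2r$ and $\partial$ is homogeneous. In particular, elements of $P$ are represented by cocycles of order $n+r$, and $\epsilon(P)$ lies in order $n+r$.

\begin{lem}
\label{order}
If a cocycle of $V'_0$ lies in orders $>n+r$, then the image of its class under $\epsilon$ has no component of order $n+r$.
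\end{lem}

{\em Proof of Lemma~\ref{order}.} Let the cocycle be $x$, and let $s>n+r$ be its lowest order. By Lemma~\ref{reduction}(ii), the image of $x$ in $V'_0/\cC$ is a coboundary. On $V'_0/\cC$ the differential $D_{\Sigma_-}$ is acyclic by Lemma~\ref{reduction}(i). So is $D_{\Sigma_-}+K$, by Lemma~\ref{pert}(i) for the grading $\Hgt(b)$. Now Lemma~\ref{pert}(ii) provides $\eta\in V_0'$ in orders $\geq s-1$ such that $x-\partial\eta\in\cC$. This representative lies in orders $\geq s$, and so does its image in $\overline\cC$. $\Box$

{\bf C.} Represent $\gamma$ and $\gamma'$ by cocycles $x,x'\in\cC_+$ of order $n+r$. The complex $V'_0/V_0$ is acyclic and graded by order. So there is $\eta$ of order $n+r-1$ such that $\tilde x=x-\partial\eta$ belongs to $V$. Each component of $\tilde x$ satisfies $2\Hgt(a+u)+F\geq n+r$, and by (\ref{shift}) it satisfies
\[
2\Hgt(a)+F\geq n-r-c=d-r-1>0 .
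\]
The product $\gamma\gamma'$ is represented in the $V$-module $V'$ by $\tilde x_{(-1)}x'$. Since $F$ is additive and $\Hgt(a+b)\geq\Hgt(a)+\Hgt(b)$, this cocycle lies in orders $>n+r$. By Lemma~\ref{order}, $\epsilon(\gamma\gamma')$ has no component of order $n+r$. On the other hand, (\ref{almost}) gives $\epsilon(\gamma\gamma')=\epsilon(\gamma'')$, which has no component of any other order. Hence $\epsilon(\gamma'')=0$, and $\gamma''=0$.

{\em Proof of assertion (iii).} The algebra $QH^\bullet(Z)$ has the same presentation, cf. \cite{Be2,CJ,H}. Those papers impose various restrictions on $Z$, so we recall how the presentation follows in all cases from two facts.

Let $H$ be the hyperplane class. Put $\tilde H=H$ if $c\geq2$ and $\tilde H=H+q\prod d_j!$ if $c=1$, and put $t=(-1)^dq$. The first fact is Givental's relation \cite[Sections 9 and 10]{G1},
\begin{equation}
\label{givental}
\tilde H^{n-r+1}=\kappa t\,\tilde H^{d-r}.
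\end{equation}
The second concerns the monodromy group $G$ of the family of all smooth complete intersections of the given multidegree, \cite[4.4]{De}, \cite{Be1}; see also \cite{H}. Its Zariski closure on $H^{n-r}_{prim}(Z)$ is the full orthogonal or symplectic group, with two exceptions. These are the Weyl group $E_6$ for the cubic surface and the Weyl group $D_{n-r+3}$ for an even-dimensional intersection of two quadrics. In every case $H^{n-r}_{prim}(Z)$ is zero or irreducible, and it has no invariant vectors and no invariant cubic forms.

The quantum product is $G$-equivariant, and the invariants have the basis $1,\tilde H,\dots,\tilde H^{n-r}$ over $\CC[q]$. Let $\gamma,\gamma'$ be primitive. As there are no invariant cubic forms, $\gamma\gamma'$ is invariant. By Schur's lemma $\tilde H\gamma=\lambda\gamma$, where $\lambda\in\CC[q]$ has degree $2$.

Suppose $H^{n-r}_{prim}(Z)\neq0$ and $\lambda\neq0$. Then $c=1$, and (\ref{givental}) gives $\lambda=\kappa t$. The invariant eigenvectors with this eigenvalue are the multiples of $\tilde H^{n-r}$. So $\gamma\gamma'=B(\gamma,\gamma')\tilde H^{n-r}$, where $B$ is a nonzero multiple of the Poincar\'e pairing. Associativity gives $B(\gamma,\gamma')\gamma''=B(\gamma',\gamma'')\gamma$ for all primitive $\gamma''$, whence $\dim H^{n-r}_{prim}(Z)=1$. This happens only for even-dimensional quadrics, and they have $c\geq2$.

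Therefore $\tilde H\gamma=0$. The product $\gamma\gamma'$ is then an invariant class killed by $\tilde H$, so it equals $B(\gamma,\gamma')(\tilde H^{n-r}-\kappa t\tilde H^{d-r-1})$. The forms $(\,,)$ and $B$ are nondegenerate and $(-1)^{n-r}$-symmetric, on complex spaces of equal dimension. Any isometry between them, together with $h\mapsto\tilde H$, gives the required isomorphism. Theorem~\ref{main} is proved. $\Box$

\section{Higher conformal weights}

\subsection{Hypersurfaces}
Let $r=1$, $s=s_1$ and $t=1$. A form $f$ of degree $d$ defines a function $p_1f=\sum f_\mu e^\mu$ on $Y$. As an element of $V$, this is a cocycle of weight one, which we denote by $\hat f$.

\begin{prop}
\label{weight-one}
If $\hat f$ is a coboundary, then $f$ belongs to the Jacobian ideal of $s$. Hence for $d\geq3$
\[
\dim\HH(1)_1\geq\binom{n+d}{d}-(n+1)^2>0 .
\]
\end{prop}

{\em Proof.} The cone $C$ is simplicial with generators $\xi_i$. In the notation of Section~\ref{lattice}, $\Hgt(a)=\sum a_i$. Grade $V$ by
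\[
\nu=L_0+\Hgt(a)+F=\sum_i\nu_i,\qquad\nu_i=(m_i+1)a_i+\ell_i+F_i .
\]
The differential $\partial_0=\sum D_{\xi_i}+K$ preserves $\nu$, the remaining term $D_{u_1}$ raises it by $c/d$, and $\nu(\hat f)=0$.

We have $\ell_i+F_i\geq0$ on $S_i$. Hence $\nu_i\geq0$ on the cohomology of (\ref{rank-one}): use the term $a_i=\lambda_i$ if $m_i\geq-1$, and the term $a_i=\lambda_i-1$ otherwise. By Lemma~\ref{pert}(i), $\partial_0$ is acyclic for $\nu<0$. By Lemma~\ref{pert}(ii), if $\hat f$ is $\partial$-exact then it is $\partial_0$-exact.

The operator $\partial_0$ preserves the class of $a$ modulo $N'=\bigoplus\ZZ\xi_i$, so $\hat f$ is exact in the part of $V$ with $a\in N'$. This part is a subcomplex of the analogous complex built from $N'$ and its dual lattice. By Theorem~\ref{borisov} and Lemma~\ref{pert}(i), $f$ is exact in $(\Omega^{ch}(\CC^{n+1}),(ds)_{(0)})$. The $\nu=0$ part of this complex is $\CC[x_0,\dots,x_n,\psi_0,\dots,\psi_n]$, with differential $\psi_i\mapsto\pm\partial s/\partial x_i$. So $f$ is in the Jacobian ideal. $\Box$

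\subsection{Toric Fano manifolds}
Now let $X$ be a smooth projective toric Fano variety with fan in $N_\RR$, and let $\rho$ run over the primitive generators of its rays. Choose $q_\rho\in\CC^*$. The deformed Borisov complex of $X$, \cite{MS,FL}, is the whole of $\Fock$ with the differential $D=\sum q_\rho D_\rho$. Denote its cohomology by $\HH_X$. It is graded by $L_0$, and the Virasoro element is a cocycle. Put
\[
\cW=\sum q_\rho e^\rho\in\CC[N],\qquad\Jac=\CC[N]/(\partial_m\cW:m\in M),
\]
where $\partial_me^a=\pa mae^a$. By \cite{Ba,G2}, $\Jac$ is the quantum cohomology of $X$ at the corresponding value of the quantum parameters. In particular it is finite dimensional, and so it is the product of its local rings $\Jac_\zeta$ over the critical points $\zeta$ of $\cW$.

\begin{thm}
\label{toric}
The vertex algebra $\HH_X$ is a product of nonnegatively graded vertex algebras $\HH_{X,\zeta}$, one for each critical point, with weight zero parts $\Jac_\zeta$. If $\zeta$ is nondegenerate, then $\HH_{X,\zeta}=\CC$. Otherwise $\HH_{X,\zeta}$ is infinite dimensional and noncommutative. Thus $\HH_X$ equals the quantum cohomology of $X$ if and only if the latter is semisimple.
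\end{thm}

{\em Proof.} {\bf A.} The differential preserves $m$. The part with $m=0$ is $S\otimes\CC[N]$, on which $L_0=\ell\geq0$. In weight zero it is the Koszul complex of the $\partial_m\cW$. The critical points are isolated, so its cohomology is $\Jac$.

The classes $e^a$ generate a commutative vertex subalgebra of $\HH_X$, that is, a commutative algebra with a derivation $T$. In it $a[-1]\vac=e^{-a}Te^a$. On each local factor of $\Jac$, $e^a$ is a nonzero constant times the exponential of a nilpotent element. A derivation kills idempotents, so $a[-1]\vac=Tg$ for some $g\in\Jac$. Consequently $a[0]=(Tg)_{(0)}=0$ on $\HH_X$. Since $a[0]$ acts by $\pa ma$, all the cohomology has $m=0$.

The idempotents of $\Jac$ are killed by $T$, hence central. They give the product decomposition.

{\bf B.} On $S\otimes\CC[N]$ the differential commutes with multiplication by $\CC[N]$ in the second factor. Each weight space is thus a bounded complex of free $\CC[N]$-modules of finite rank.

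Grade $S$ by the number of bosonic oscillators from $N_\CC$ minus the number from $M_\CC$. Every $a[j]$ with $j\neq0$ has degree one. So $e^a_{(-1)}$ differs from multiplication by $e^a$ by a commuting operator that raises this degree, and such an operator is nilpotent on each weight space. Therefore $\HH_{X,\zeta}$ is the localization of the $\CC[N]$-module $\HH_X$ at $\zeta$.

The fiber of the complex at $\zeta$ is $S$, with differential $D^{(0)}+D^{(1)}+\cdots$ expanded according to the same degree. Here $D^{(0)}=\sum q_\rho\zeta^\rho\Psi^\rho[0]$ vanishes, because $\zeta$ is critical, and
\[
D^{(1)}=-\sum_{j\neq0}\frac1j\sum_\rho q_\rho\zeta^\rho\,\Psi^\rho[-j]\,\rho[j].
\]
Suppose $\zeta$ is nondegenerate. Then the Hessian $\sum q_\rho\zeta^\rho\rho\otimes\rho$ equals $\sum a^i\otimes a^i$ for some basis $\{a^i\}$ of $N_\CC$. If $\{m^i\}$ is the dual basis, the commutation relations give
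\[
\Big[D^{(1)},\,-\sum_i\sum_{j\neq0}j\,\Phi^{m^i}[j]\,m^i[-j]\Big]=\ell .
\]
So in each positive weight $D^{(1)}$ is acyclic, and hence so is the finite dimensional fiber complex. By Nakayama's lemma its localization at $\zeta$ is acyclic too. Thus $\HH_{X,\zeta}=\Jac_\zeta=\CC$.

{\bf C.} In weight one the smallest fermion number is $-1$. Identify this component with the 1-forms on $\operatorname{Spec}\CC[N]$ by $\Psi^a[-1]\mapsto d\log e^a$. The component with $F=0$ is generated over $\CC[N]$ by
\[
a[-1]\vac,\qquad m[-1]\vac,\qquad\Psi^a[-1]\Phi^m[0]\vac,
\]
which $D$ sends to $0$, $-d(\partial_m\cW)$ and $-(\partial_m\cW)\,d\log e^a$ respectively. So the cohomology of weight one and fermion number $-1$ is the module of K\"ahler differentials $\Omega^1_{\Jac}$. Its fiber at $\zeta$ is the cokernel of the Hessian.

If $\zeta$ is degenerate, we conclude that $L_0\neq0$ on $\HH_{X,\zeta}$. As $L_0$ is the mode $_{(1)}$ of the Virasoro element, the algebra is noncommutative. If it were finite dimensional, $T$ would be nilpotent. The Virasoro field would then be a polynomial in $z$, which forces $L_0=0$. $\Box$

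\begin{rem}
Both alternatives occur. The quantum cohomology of a toric Fano manifold is semisimple for generic parameters, see \cite[Theorem A]{OT}, so generically the result of \cite{MS} for $\PP^n$ extends to $X$. On the other hand, by \cite[Proposition B]{OT} there is a toric Fano fourfold whose quantum cohomology is not semisimple when all $q_\rho=1$. Explicitly, take the bundle of sextic del Pezzo surfaces over $\PP^1\times\PP^1$ with
\[
\cW=z_1+z_2+z_3+z_4+\frac1{z_2}+\frac1{z_4}+\frac1{z_3z_4}+\frac{z_4}{z_1}+\frac{z_4}{z_2}+\frac{z_2}{z_4}.
\]
The point $(-1,-1,-1,1)$ is critical, and the Hessian in logarithmic coordinates kills $(1,1,-1,2)$. In the interpretation of \cite{FL}, the instantons of this Fano manifold leave an infinite dimensional chiral algebra.
\end{rem}

\end{document}
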